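\documentclass[12pt,a4paper,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,enumerate,array,theorem}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\tD}{{\tilde D}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand\ov{\operatorname{ov}}
\newcommand{\nobf}{\noindent\bf}
\def\qed{\unskip\nobreak\hfill$\blacksquare$\par\medbreak}

\begin{document}
\title{Peeling quadriculated disks and \\
the $L\tD U$ decomposition of the adjacency matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Saldanha and Tomei proved that the black-to-white adjacency matrix
of a quadriculated disk, suitably labeled, factors as $L\tD U$
with all entries equal to $0$, $1$ or $-1$.
We give a short proof which does not use their cut-and-paste construction.
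Squares are labeled by \textit{peeling} them off in pairs, from the top down.
Each entry of $L$ and $U$ computed by Gaussian elimination is then,
up to sign, the determinant of a set of squares without holes,
and such determinants are bounded by rounding a potential.
The same argument shows that the entries of $L^{-1}$ and $U^{-1}$
are also equal to $0$, $1$ or $-1$.
\end{abstract}

\section{Introduction}

\footnote{{\em Mathematics Subject Classification}.
Primary 05B45, 05C50; Secondary 05B20, 15A23.
{\em Keywords and phrases} Quadriculated disk, adjacency matrix,
triangular factorization.}
A \textit{quadriculated disk} $\Delta$ is a closed disk in the plane
made of finitely many topological \textit{squares}, glued side to side,
with exactly four squares around each interior vertex.
Simply connected polyominoes are examples,
but $\Delta$ is not required to fit in the square grid.
Two squares with a common side are \textit{neighbors},
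and this relation defines the \textit{dual graph} $\cG_\Delta$.
Color the squares as on a chessboard, with $b$ black and $w$ white squares.
Once the squares of each color are labeled,
the \textit{black-to-white matrix} $B_\Delta$ is the $b \times w$ matrix
whose $(i,j)$ entry is $1$ if the $i$-th black and the $j$-th white squares
are neighbors, and $0$ otherwise.
The starting point of the subject is a theorem of Deift and Tomei \cite{DT}.

\begin{theo}
\label{theo:DT}
If a quadriculated disk $\Delta$ has as many black as white squares,
then $\det(B_\Delta) \in \{0,1,-1\}$.
\end{theo}

Saldanha and Tomei \cite{ST1,ST2} strengthened this to a factorization.
Their middle factor is a \textit{defective identity},
that is, an identity matrix with zero rows and columns inserted;
in the statement below these rows and columns come last.

\begin{theo}
\label{theo:LDU}
Let $\Delta$ be a quadriculated disk with at least two squares
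and let $r$ be the rank of $B_\Delta$.
The squares can be labeled so that
\[ B_\Delta = L \tD U, \qquad
\tD = \begin{pmatrix} I_r & 0 \\ 0 & 0 \end{pmatrix}, \]
where $L$ and $U$ are invertible, $L$ is lower triangular,
$U$ is upper triangular, and the entries of both lie in $\{0,1,-1\}$.
\end{theo}

For instance, label the $3 \times 3$ board as on the left,
with numbers for black squares and letters for white ones.
Its matrix then factors as on the right:
\[
\begin{array}{|c|c|c|}
\hline 4 & D & 5 \\ \hline A & 3 & C \\ \hline 1 & B & 2 \\ \hline
\end{array}
\qquad
\left(\begin{smallmatrix}
1&1&0&0 \\ 0&1&1&0 \\ 1&1&1&1 \\ 1&0&0&1 \\ 0&0&1&1
\end{smallmatrix}\right)
=
\left(\begin{smallmatrix}
1&0&0&0&0 \\ 0&1&0&0&0 \\ 1&0&1&0&0 \\ 1&-1&1&1&0 \\ 0&0&1&0&1
\end{smallmatrix}\right)
\left(\begin{smallmatrix}
1&0&0&0 \\ 0&1&0&0 \\ 0&0&1&0 \\ 0&0&0&0 \\ 0&0&0&0
\end{smallmatrix}\right)
\left(\begin{smallmatrix}
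1&1&0&0 \\ 0&1&1&0 \\ 0&0&1&1 \\ 0&0&0&1
\end{smallmatrix}\right).
\]

The purpose of this paper is to give a simpler proof of
Theorem \ref{theo:LDU}, the main theorem of \cite{ST2}.
The argument given there, the only one we know, is an induction on the disk.
It studies diagonals, finds a good one by a Gauss--Bonnet count,
cuts along it and pastes the two sides together.
One must then check, with the Seifert--van Kampen theorem,
that the result is a union of disks,
and follow the surgery through a block factorization with sign changes,
in a balanced and an unbalanced case.

None of these steps occurs here: the disk stays fixed,
and we only look at submatrices of $B_\Delta$.
The entries of $L$ and $U$ are quotients of minors,
and we choose the labels so that the squares involved in each of these minors
surround no hole.
Theorem \ref{theo:LDU} thus reduces to a version of Theorem \ref{theo:DT},
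which we prove directly.

Section \ref{sect:overhang} introduces the \textit{overhang},
a number which detects the absence of holes.
Section \ref{sect:potentials} proves Theorem \ref{theo:DT}
for all sets of squares of overhang at most $2$.
In Section \ref{sect:peeling} we construct the labeling
and prove Theorem \ref{theo:LDU}.
Section \ref{sect:inverses}, which is not needed for that proof,
extends the bound to $L^{-1}$ and $U^{-1}$.
We do not revisit the other applications of cut-and-paste in \cite{ST2},
the explicit matching of domino tilings and the theorem on boards.

Several ingredients have a history.
The idea of lifting a kernel vector modulo $2$ to one with entries $0, \pm 1$
goes back to \cite{DT}, as recorded by Tomei and Vieira \cite{TV},
who work it out for rectangles.
Barkley and Liu \cite{BL} describe the kernel modulo $2$ by billiard paths;
see also Hemmer \cite{H}, who applies Theorem \ref{theo:LDU} to Young diagrams.
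Our Lemma \ref{lemma:lift} is a lifting statement of this kind
over an arbitrary field.
Its potential is built like Thurston's height function \cite{T}
and plays the role of d'Alembert's solution of the wave equation;
passing to a level set of a potential is a standard device for network matrices.
The formulas for Gaussian elimination are classical \cite[Chapter II]{G}.
What we have not found elsewhere is the peeling of Section \ref{sect:peeling}
and the resulting reduction of Theorem \ref{theo:LDU} to determinants.

\section{Overhang}
\label{sect:overhang}

We begin with the usual developing map.
Lay one square of $\Delta$ on a unit square of the grid $\ZZ^2$
and, whenever a square has been laid,
lay each of its neighbors across the corresponding side.
A turn around an interior vertex takes four steps
and so returns a square to its original position.
As $\Delta$ is simply connected,
the position of a square does not depend on the route by which it is reached.
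Different squares may land on the same place; this will not matter.

Each square $s$ now has integer coordinates $x(s), y(s)$,
a \textit{height} $h(s) = x(s) + y(s)$,
and north, east, south and west sides.
Its north and east neighbors, when they exist, are denoted by $s^N$ and $s^E$.
Vertices also have integer coordinates,
and are called \textit{even} or \textit{odd} according to their sum.

If the northeast vertex of $s$ is interior,
the \textit{cap} of $s$ is the set of the other three squares at that vertex:
these are $s^N$ and $s^E$, of height $h(s)+1$, and a square of height $h(s)+2$.
If that vertex is on the boundary, the cap is empty.
The \textit{overhang} $\ov(X)$ of a set $X$ of squares is
the largest number of squares of $X$ in the cap of a square not in $X$
(it is $0$ if $X$ contains all squares).
We write $X+s$ and $X-s$ for the addition and removal of a square.
Two rules are immediate from the definition.
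\begin{enumerate}[(i)]
\item Adding one square to $X$ raises the overhang by at most $1$.
\item If $\ov(X) \le 1$ and the cap of $s$ contains at most one square of $X$,
then $\ov(X-s) \le 1$.
\end{enumerate}

Sets of overhang at most $2$ have no holes, in the following sense.

\begin{lemma}
\label{lemma:exact}
Let $\ov(X) \le 2$ and let $K$ be a field.
Suppose $c(s,t) = -c(t,s) \in K$ is given for all neighbors $s,t \in X$,
and that $c$ sums to zero around every interior vertex
whose four squares are in $X$.
Then $c(s,t) = a(t) - a(s)$ for some function $a: X \to K$.
\end{lemma}

{\nobf Proof:}
It suffices to show that $c$ sums to zero along each simple cycle $C$
of $\cG_\Delta$ which visits only squares of $X$.
Draw $\cG_\Delta$ through the centers of squares
and the midpoints of their common sides.
The open region $\Omega$ enclosed by $C$ lies in the interior of $\Delta$.

We claim that every square meeting $\Omega$ belongs to $X$.
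If not, let $s$ be a highest counterexample.
Since $s$ is disjoint from $C$, it is contained in $\Omega$,
and so is its northeast vertex.
The cap of $s$ therefore consists of three squares,
all meeting $\Omega$ and higher than $s$.
They all belong to $X$, contradicting $\ov(X) \le 2$.

Now $\Omega$ is tiled by the quadrilateral faces of $\cG_\Delta$
around the vertices of $\Delta$ lying in $\Omega$.
By the claim, $c$ is defined and sums to zero around each of these faces.
Adding over the faces gives the sum along $C$.
\qed

\section{Potentials and a proof of Theorem \ref{theo:DT}}
\label{sect:potentials}

Let $B_X$ be the submatrix of $B_\Delta$
whose rows and columns correspond to the squares in $X$.
It acts on functions $g$ defined on the white squares of $X$:
for a black $s \in X$, the value $(B_X g)(s)$
is the sum of $g$ over the neighbors of $s$ in $X$.

\begin{lemma}
\label{lemma:lift}
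Let $\ov(X) \le 2$.
If $B_X g = 0$ has a nonzero solution over some field $K$,
then it has a nonzero solution over $\ZZ$ with entries in $\{0,1,-1\}$.
\end{lemma}

{\nobf Proof:}
Orient each edge of $\Delta$ from its even to its odd endpoint.
For any function $g$ on the white squares of $X$, with values in $K$ or $\ZZ$,
set $\omega_g(e) = (-1)^{y(t)} g(t)$
if the edge $e$ is a side of a white square $t \in X$,
and $\omega_g(e) = 0$ otherwise.
Orientations alternate around a square,
so the circulation of $\omega_g$ around $s \in X$ is
\[ \pm\big( \omega_g(\text{north}) - \omega_g(\text{east})
+ \omega_g(\text{south}) - \omega_g(\text{west}) \big). \]
This is $0$ if $s$ is white and $\pm (B_X g)(s)$ if $s$ is black.
Hence $B_X g = 0$ if and only if each $s \in X$ has a \textit{potential},
a function $\phi_s$ on its four vertices such that
\begin{equation}
\label{eq:potential}
\phi_s(v) - \phi_s(u) = \omega_g(uv)
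\quad \text{for each oriented side $uv$ of $s$.}
\end{equation}

Take a nonzero solution $g$ over $K$ and choose potentials.
For neighbors $s,t \in X$, the difference $\phi_s - \phi_t$
has the same value $c(s,t)$ at both ends of their common side.
Around an interior vertex with all four squares in $X$,
these values sum to zero, as we see by evaluating them at that vertex.
Replace $\phi_s$ by $\phi_s + a(s)$, with $a$ as in Lemma \ref{lemma:exact}.
The potentials of neighbors now agree on their common side.

We next round the potentials.
On a white square $t$, equation (\ref{eq:potential}) says that $\phi_t$
takes one value at both even vertices and one at both odd vertices.
For some white $t_0$ we have $g(t_0) \ne 0$, and these two values differ.
Choose any function $\chi: K \to \{0,1\} \subset \ZZ$ which separates them,
and put $\phi'_s = \chi \circ \phi_s$ for all $s \in X$.

On each white $t \in X$, the function $\phi'_t$ is again constant
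on even and on odd vertices.
So there is a unique $g'(t) \in \{0,1,-1\}$ for which
$\phi'_t$ and $g'$ satisfy (\ref{eq:potential}), and $g'(t_0) \ne 0$.
Consider now a side $uv$ of a black square $s \in X$.
If it is shared with a white $t \in X$,
then $\phi'_s = \phi'_t$ at $u$ and $v$.
If it is not, then $\phi_s(u) = \phi_s(v)$ and so $\phi'_s(u) = \phi'_s(v)$.
In both cases $\phi'_s$ and $g'$ satisfy (\ref{eq:potential}) on $uv$.
Thus every square of $X$ has an integer potential for $g'$,
and $B_X g' = 0$ over $\ZZ$.
\qed

\begin{prop}
\label{prop:det}
If $\ov(X) \le 2$ and $B_X$ is a square matrix, then $\det(B_X) \in \{0,1,-1\}$.
\end{prop}

{\nobf Proof:}
Unless it equals $\pm 1$, the determinant is divisible by some prime $p$.
Then $B_X$ is singular over $\ZZ/p\ZZ$,
and Lemma \ref{lemma:lift} gives $\det(B_X) = 0$.
\qed

Theorem \ref{theo:DT} is the case in which $X$ contains all squares.
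The hypothesis cannot be dropped:
the ring of ten squares along the border of a $3 \times 4$ rectangle
has overhang $3$ and determinant $\pm 2$.

\section{Peeling}
\label{sect:peeling}

Call $X$ \textit{regular} if $\ov(X) \le 1$
and $B_X$ is square with nonzero determinant
(the empty matrix has determinant $1$).
Asking for overhang $1$ instead of $2$
leaves room to add an arbitrary square later.
We first find a regular set of full rank, and then take it apart.

\begin{lemma}
\label{lemma:start}
There is a regular set with $r$ squares of each color,
where $r$ is the rank of $B_\Delta$.
\end{lemma}

{\nobf Proof:}
The columns of the white squares which have a north neighbor
are linearly independent.
Indeed, in a nontrivial combination of them,
let $t$ have maximal $y(t)$ among the squares with nonzero coefficient.
The other neighbors of $t^N$ have larger $y$,
so the entry of the combination in row $t^N$ is the coefficient of $t$.

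Extend these columns to a basis of the column space made of columns
of $B_\Delta$, do the same for rows,
and let $X$ consist of the $2r$ squares selected.
The selected columns form a matrix of rank $r$
whose rows are spanned by the $r$ selected ones, so $B_X$ is invertible.
A square outside $X$ has no north neighbor and hence has an empty cap.
Thus $\ov(X) = 0$.
\qed

\begin{lemma}
\label{lemma:peel}
A nonempty regular set $X$ contains squares $s$ and $t$ of opposite colors
such that $X-s-t$ is regular, $\ov(X-s) \le 1$ and $\ov(X-t) \le 1$.
\end{lemma}

{\nobf Proof:}
Among the highest squares of $X$, let $s$ have minimal $x(s)$.
Exchanging the colors if necessary, assume that $s$ is black.
Let $g$ be the rational solution of $B_X g = e_s$,
where $e_s$ is $1$ at $s$ and $0$ elsewhere.
All neighbors of $s$ in $X$ have height $h(s)-1$,
and $g$ is nonzero on one of them.
Among all white squares of $X$ of height $h(s)-1$ on which $g$ is nonzero,
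let $t$ have maximal $x(t)$.
By Cramer's rule,
\[ \det(B_{X-s-t}) = \pm\, g(t) \det(B_X) \ne 0. \]

The cap of $s$ is disjoint from $X$.
By rule (ii), it remains to show that the cap of $t$
contains at most one square of $X$.
If this cap is not empty, it consists of $t^N$, $t^E$
and a square too high to be in $X$.
Suppose that $t^N$ and $t^E$ are both in $X$.
They have height $h(s)$ and $x(t^N) < x(t^E)$, so $t^E \ne s$
and therefore $(B_X g)(t^E) = 0$.
But the north and east neighbors of $t^E$ are too high to be in $X$,
and its south neighbor, if it is in $X$, has $g = 0$ by the choice of $t$.
Only the west neighbor $t$ contributes,
so $(B_X g)(t^E) = g(t) \ne 0$, a contradiction.
\qed

{\nobf Proof of Theorem \ref{theo:LDU}:}
Start with the set $X_r$ of Lemma \ref{lemma:start}
and apply Lemma \ref{lemma:peel} repeatedly.
We obtain regular sets
\[ X_r \supset X_{r-1} \supset \cdots \supset X_0 = \varnothing,
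\qquad X_{k-1} = X_k - s_k - t_k, \]
with $s_k$ black, $t_k$ white,
and both $X_k - s_k$ and $X_k - t_k$ of overhang at most $1$.
Label the remaining black squares $s_{r+1}, \ldots, s_b$
and the remaining white squares $t_{r+1}, \ldots, t_w$ in any order.
The leading minors $d_k = \det(B_{X_k})$, $0 \le k \le r$, are nonzero,
and so equal $\pm 1$ by Proposition \ref{prop:det}.

Gaussian elimination on $B_\Delta$ therefore runs for $r$ steps
without exchanges, and the remaining rows then vanish since the rank is $r$.
Just before step $k$, the $(i,j)$ entry for $i,j \ge k$ is
$\det(B_{X_{k-1}+s_i+t_j})/d_{k-1}$,
because the previous steps make this minor triangular
without changing its value.
Recording multipliers in $L$ and pivot rows in $U$,
we get $B_\Delta = L\tD U$ with
\[ L_{ik} = \frac{\det(B_{X_k - s_k + s_i})}{d_k}, \qquad
U_{kj} = \frac{\det(B_{X_k - t_k + t_j})}{d_{k-1}}
\qquad (k \le r; \ i,j \ge k). \]
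The last $b-r$ columns of $L$ and the last $w-r$ rows of $U$
are taken from identity matrices.
Both factors are triangular with diagonal entries $\pm 1$.
By rule (i), the sets in the numerators have overhang at most $2$.
By Proposition \ref{prop:det}, all entries lie in $\{0,1,-1\}$.
\qed

In the example of the Introduction, $X_3$ consists of the two bottom rows,
and the pairs are peeled in the order $\{3,C\}$, $\{2,B\}$, $\{1,A\}$.

\section{Inverses}
\label{sect:inverses}

The factors just constructed have a further property,
not stated in \cite{ST2}.

\begin{coro}
\label{coro:inverse}
The entries of $L^{-1}$ and $U^{-1}$ also lie in $\{0,1,-1\}$.
\end{coro}

{\nobf Proof:}
Let $u$ be the $j$-th column of $U^{-1}$,
and put $m = \min(j-1,r)$ and $X = X_m + t_j$.
From the shape of $U$, we have $u_j = \pm 1$
and $u$ is supported on $t_1, \ldots, t_m, t_j$.
The first $m$ entries of $B_\Delta u = L\tD e_j$ vanish.
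Hence $u$ spans the rational kernel of $B_X$,
an $m \times (m+1)$ matrix of rank $m$.
Since $\ov(X) \le 2$, Lemma \ref{lemma:lift} gives a nonzero multiple of $u$
with entries in $\{0,1,-1\}$.
As $u_j = \pm 1$, this multiple is $\pm u$.
For $L^{-1}$, transpose the factorization and exchange the colors.
\qed

In particular, the last $w-r$ columns of $U^{-1}$ form a basis,
with entries in $\{0,1,-1\}$, of the kernel of $B_\Delta$ over any field.
The existence of such a basis is noted in \cite{TV}.

\end{document}
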